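\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black, citecolor=black}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Non-generic branching for unitary groups]{The local Gan-Gross-Prasad problem for non-generic representations of real unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local Gan-Gross-Prasad conjecture, branching problem, Langlands quotient, translation functor}
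\subjclass[2020]{Primary 22E46 22E50}

\begin{abstract}
This article determines the Bessel multiplicities of all irreducible Casselman-Wallach representations of the unitary groups of real rank at most two. In arbitrary rank it gives explicit necessary conditions on the Langlands parameters, and proves that they are sufficient for non-crossing parameters. The representations need not be generic, unitary, or of Arthur type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{GP}\cite{GGP1}, B. Gross and D. Prasad, later joined by W. Gan, predicted that local root numbers decide which member of a generic $L$-packet of a classical group has a Bessel model. Over Archimedean fields this is now a theorem. For unitary groups it is due to R. Beuzart-Plessis, H. He and H. Xue \cite{BP}\cite{He}\cite{X1}\cite{X2}. For special orthogonal groups it was completed by C. Chen \cite{C1}, using the method of C. M\oe glin and J.-L. Waldspurger \cite{MW}.

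The branching problem behind the conjecture concerns all irreducible representations. Chen's multiplicity formula \cite{C1}\cite{C2} applies to reducible standard modules: a pair of them carries at most one invariant functional up to scalar, and the root numbers say when it carries one. What remains is to decide when this functional descends to the Langlands quotients. This article studies that question for $\RU(p,q)$.

The setting is as follows. Let $W\subset V$ be non-degenerate Hermitian spaces over $\BC$ such that $W^\perp$ is the sum of a line and a split space. For irreducible Casselman-Wallach representations $\pi$ of $\RU(V)$ and $\sigma$ of $\RU(W)$, let $m(\pi,\sigma)$ be the dimension of the space of Bessel functionals on $\pi\boxtimes\sigma^\vee$. When $\dim V=\dim W+1$,
\[
m(\pi,\sigma)=\dim\Hom_{\RU(W)}(\pi,\sigma).
\]
One has $m(\pi,\sigma)\leqslant 1$ by \cite{SZ}\cite{JSZ}.

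We draw the Langlands data of $\pi$ and $\sigma$ as \textit{diagrams} $P$ and $Q$ (Section \ref{ss:diag}). For integral infinitesimal character, a diagram consists of signed \textit{points} on the real line, which describe the tempered part, and of intervals, called \textit{arcs}, which describe the non-tempered part. The intervals between consecutive points are the \textit{gaps}. We say that $Q$ \textit{fills} $P$ if a character of $Q$ lies between any two comparable characters of different arcs of $P$, and if, inside every arc of $P$, every gap of $P$ is met by a point or a smaller arc of $Q$. The precise definitions, for all infinitesimal characters, are in Section \ref{ss:law}.

\begin{theorem}\label{thm:main}
Let $\pi,\sigma$ be irreducible Casselman-Wallach representations of $\RU(V)$, $\RU(W)$, with diagrams $P,Q$.
\begin{enumerate}
\item If $m(\pi,\sigma)=1$, then the root number condition holds, $Q$ fills $P$, and $P$ fills $Q$.
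\item If $P$ and $Q$ are non-crossing, these three conditions imply $m(\pi,\sigma)=1$.
\item Let $\RU(V)$ have real rank at most two, and let $\pi,\sigma$ be arbitrary. Then $m(\pi,\sigma)=1$ if and only if the three conditions hold and neither $(P,Q)$ nor $(Q,P)$ is exceptional in the sense of Definition \ref{def:exc}.
\end{enumerate}
\end{theorem}

Part (3) lists all irreducible quotients of every irreducible representation of $\RU(n,2)$ upon restriction to $\RU(n-1,2)$ or $\RU(n,1)$, and does the same for Bessel models of every corank. The class in Part (2) contains the generic packets and the cohomological unitary representations, and most of its members are not unitary. The theorem stops short of the whole problem: in real rank at least three, we prove only necessary conditions when arcs cross. The exceptional pairs show that these conditions are not sufficient in general.

Beyond generic packets, earlier classifications over $\BR$ mostly concern real rank one. T. Kobayashi and B. Speh treated $\mathrm O(n+1,1)\supset\mathrm O(n,1)$ in \cite{KS1}\cite{KS2}, and J. Frahm and B. {\O}rsted studied spherical principal series of the rank one orthogonal and unitary groups in \cite{FO}. For parameters of Arthur type there is the conjecture of \cite{GGP3}; see \cite{CCW} for recent work on it. For general linear groups over $p$-adic fields, K. Y. Chan \cite{Chan} solved the problem for all irreducible representations by means of derivatives.

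The proof first splits the problem into two, in each of which one representation is irreducible and the other is a standard module. It then modifies the diagrams by local moves. Some moves come from orbit analysis in the style of \cite{MW}\cite{X2}\cite{C1}\cite{C2}. The others come from translation functors. Kobayashi and Speh \cite{KS3} showed that multiplicities are stable under translation as long as the two infinitesimal characters keep their relative order. Proposition \ref{pro:dim} is an exact formula for what happens when that order changes.

\textit{Organization.} Section \ref{s:law} states the conditions. Sections \ref{s:trans} and \ref{s:orbit} set up the two kinds of moves. Parts (1), (2) and (3) of Theorem \ref{thm:main} are proved in Sections \ref{s:nec}, \ref{s:nc} and \ref{s:two} respectively.

\section{The branching law}\label{s:law}

\subsection{Diagrams}\label{ss:diag}
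For $a,b\in\BC$ with $a+b\in\BZ$, let $[a,b]$ be the character $z\mapsto z^{b}\bar z^{-a}$ of $\BC^\times$. Its \textit{length} is $\Re(b-a)$. Let $n=\dim V$. On $\BC^\times$, an $L$-parameter of $\RU(V)$ is a sum of $n$ characters. The summands $[c,c]$ with $c\in\frac{n-1}2+\BZ$ are called \textit{points}. The other summands fall into pairs $\{[a,b],[b,a]\}$, called \textit{arcs}. We denote an arc by a member $[a,b]$ of non-negative length, and call $a$ and $b$ its left and right \textit{ends}. Points and ends are the \textit{letters}; together they form the infinitesimal character.

An arc is \textit{integral} if its ends lie in $\frac{n-1}2+\BZ$. Points and integral arcs are called \textit{segments}, and are regarded as closed intervals in $\BR$. If $c_1\leqslant\dots\leqslant c_k$ are the points, the \textit{gaps} are the $k+1$ closed intervals
\[
(-\infty,c_1],\ [c_1,c_2],\ \dots,\ [c_k,\infty).
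\]

A \textit{diagram} $P$ consists of the arcs $\gamma_1,\dots,\gamma_r$, listed by decreasing length, and a limit of discrete series $\pi_0$ of $\RU(V_0)$ whose infinitesimal character is given by the points. Here $V$ is the sum of $V_0$ and $r$ hyperbolic planes. We record $\pi_0$ by a sign at each point, two points having opposite signs when the corresponding root is non-compact. For regular integral infinitesimal character these are the clans of \cite{Ya}. The standard module
\[
\Delta(P)=\gamma_1\times\dots\times\gamma_r\rtimes\pi_0
\]
has a unique irreducible quotient $L(P)$, and every irreducible representation is of this form.

Let $P,Q$ be diagrams for $V,W$. Two letters are \textit{linked} if they belong to the same diagram and differ by an integer, or belong to different diagrams and differ by an element of $\frac12+\BZ$. Words such as ``between'' and ``adjacent'' always refer to linked letters. For characters of $P$ or $Q$ we write
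\[
[a,b]\succ[a',b']\quad\text{if $a,a'$ are linked, $a'-a>0$ and $b-b'>0$.}
\]
For segments this is containment in the interior. When $\gamma\succ\delta$ for arcs or points, we say that $\gamma$ \textit{contains} $\delta$, or that $\delta$ is \textit{inside} $\gamma$. Two linked arcs with ends in $\frac12\BZ$ \textit{cross} if their interiors meet and neither contains the other.

The representation $\chi_1\times\chi_2$ of $\GL_2(\BC)$ is irreducible unless the two characters are comparable for $\succ$. So incomparable neighbours in $\Delta(P)$ may be interchanged. If $[a,b]\succ[a',b']$, there is an exact sequence
\begin{equation}\label{eq:gl2}
0\to[a,b']\times[a',b]\to[a,b]\times[a',b']\to F\to0
\end{equation}
with $F$ finite-dimensional, and $F$ is the image of the standard intertwining operator.

\subsection{The root number condition}
The pair $(W,V)$ is \textit{basic} if $\dim V=\dim W+1$. Fix an orthogonal basis, and for a representation $B$ put $\bar B(h)=B(\bar h)$. For irreducible $B$ this is the contragredient. For Casselman-Wallach representations $A,B$ of the two groups of a basic pair, set
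\[
M(A,B)=M(B,A)=\Hom_{\RU(W)}(A\widehat\otimes\bar B,\BC).
\]
This space is finite-dimensional. We say that $(P,Q)$ satisfies the \textit{root number condition} if the tempered data of $L(P)$ and $L(Q)^\vee$ are those prescribed by the Gan-Gross-Prasad character. The following combines \cite[Theorem 1]{C2} with the tempered case \cite{X1}.

\begin{thm}\label{thm:std}
For a basic pair, $\dim M(\Delta(P),\Delta(Q))$ is $1$ if the root number condition holds and $0$ otherwise.
\end{thm}

Up to a fixed normalization, the value of the Gan-Gross-Prasad character at a point $c$ of one diagram is $(-1)^j$, where $j$ counts the points of the other diagram that exceed $c$ (see \cite{GGP2}\cite{He}). In particular the condition does not involve the arcs, and the positions of the points determine the signs. We use two consequences.
\begin{itemize}
\item[(S1)] Under the root number condition, two consecutive points of one diagram have equal signs if and only if an odd number of points of the other diagram lie between them.
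\item[(S2)] If $(P,Q)$ satisfies the condition and a point of $Q$ is carried across one point of $P$, with $P$ unchanged, then the condition fails.
\end{itemize}

\subsection{The conditions}\label{ss:law}

\begin{defin}
We say that $Q$ \emph{fills} $P$ if the following hold.
\begin{itemize}
\item[(N)] If $\chi\succ\chi'$ are characters of two different arcs of $P$, then $\chi\succ\omega\succ\chi'$ for some character $\omega$ of $Q$.
\item[(G)] If $p$ is an integral arc of $P$, then each gap of $P$ that meets the interior of $p$ meets a segment of $Q$ inside $p$.
\end{itemize}
\end{defin}

We call the gaps in (G) the \textit{gaps of $p$}. For two nested arcs, (N) asks for an arc of $Q$ nested between them. For two crossing arcs, it asks for a point or an arc of $Q$ that is inside one of them and meets the other.

\begin{defin}
A diagram is \emph{non-crossing} if no two of its integral arcs cross and no two characters of different non-integral arcs are comparable.
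\end{defin}

\begin{defin}\label{def:exc}
Suppose that $P$ has exactly two arcs, which are integral and cross. Let $g_0,\dots,g_m$ be, in order, the gaps meeting the interior of their intersection. Let $\mathcal S$ be the multiset of segments of $Q$ that are inside at least one of the two arcs. The pair $(P,Q)$ is \emph{exceptional} in either of the following cases.
\begin{itemize}
\item[(E1)] Each $g_i$ meets exactly one member of $\mathcal S$, and that member is a point.
\item[(E2)] $m\geqslant1$, and a single arc is the only member of $\mathcal S$ meeting $g_0\cup g_m$.
\end{itemize}
\end{defin}

For example, take $\RU(2,2)\supset\RU(2,1)$ and integral letters $\lambda_1<\dots<\lambda_4$. Let $P$ have the arcs $[\lambda_1,\lambda_3]$ and $[\lambda_2,\lambda_4]$. A discrete series representation with the prescribed signs is a quotient of $L(P)$ exactly when at least one of its letters lies in $(\lambda_2,\lambda_3)$ and at least two lie in $(\lambda_1,\lambda_4)$. If instead $P$ has the single arc $[\lambda_1,\lambda_4]$, then (G) and (S1) show that $L(P)$ has no tempered quotient.

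\section{Translation functors}\label{s:trans}

\subsection{A dimension formula}
Let $A$ be a representation of $\RU(V)$ with an infinitesimal character. Denote by $A^{t,+}$ the summand of $A\otimes\BC^n$ whose generalized infinitesimal character is obtained by changing one letter $t$ to $t+1$. It is zero if $t$ is not a letter. Define $A^{t,-}\subset A\otimes(\BC^n)^*$ in the same way with $t-1$.

\begin{pro}\label{pro:dim}
Let $A,B$ be Casselman-Wallach representations with infinitesimal characters, of the two groups of a basic pair in either order. Let $t$ occur $k$ times among the letters of $A$, and let $t+\frac12$ occur $l$ times among those of $B$. Then
\[
\dim M(A^{t,+},B)-\dim M(A,B^{t+\frac12,-})=(k-l)\dim M(A,B).
\]
\end{pro}

\begin{proof}
Suppose that $A$ belongs to the larger group. Let $\lambda_i$ and $\mu_j$ be the letters of $A$ and $B$. The operator
\[
Y=\sum_{i,j}E_{ij}\otimes E_{ji}+\tfrac{n-1}2
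\]
on $A\otimes\BC^n$ commutes with $\RU(V)$, so it acts on
\[
M(A\otimes\BC^n,B)=M(A,B\otimes(\BC^{n-1})^*)\oplus M(A,B).
\]
Let $Y'$ be its compression to the first summand; it is given by the same formula with $i,j<n$. Both operators are differences of Casimir operators. It follows that the generalized $t$-eigenspace of $Y$ is $M(A^{t,+},B)$, and that of $Y'$ is $M(A,B^{t+\frac12,-})$.

The compression of $(z-Y)^{-1}$ to $M(A,B)$ is given by a series in $z^{-1}$ with coefficients in $\mathcal U(\mathfrak{gl}_n)^{\GL_{n-1}}$. This algebra is the tensor product of the centres of the two enveloping algebras. Hence the compression is a scalar $R(z)$ whose coefficients are universal polynomials in $\lambda,\mu$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\frac{\det(z-Y')}{\det(z-Y)}=R(z)^{\dim M(A,B)}.
\end{equation}
Apply this to finite-dimensional $A,B$ with widely spaced interlacing letters. By Weyl's branching law, $M(A,B)$ and all the eigenspaces are lines, so
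\[
R(z)=\prod_j\left(z-\mu_j+\tfrac12\right)\Big/\prod_i(z-\lambda_i).
\]
By Zariski density this identity, which is classical (see \cite{Mo}), holds for all $\lambda,\mu$. Comparing orders at $z=t$ in \eqref{eq:cramer} gives the formula. If $B$ belongs to the larger group, use $B\otimes(\BC^n)^*$ in the same way.
\end{proof}

Taking $(k,l)=(1,0)$ or $(0,1)$ gives the stability theorem of \cite{KS3} in the form we need.

\begin{cor}\label{cor:fence}
Translating a letter of multiplicity one by $\pm1$ preserves $\dim M(A,B)$, provided that it does not pass a letter of the other representation. It may land on a letter of its own representation.
\end{cor}

\subsection{Translation of standard modules}
We recall the translation principle (\cite[Chapters 7 and 8]{V1}, \cite{KV}) in the language of diagrams; compare \cite{Tr}\cite{Ya}. A diagram is \textit{regular} if its letters are distinct. For a regular diagram, two consecutive letters form a \textit{descent} in the following cases:
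\begin{itemize}
\item they are points with equal signs;
\item they are the two ends of an integral arc;
\item they are neither two points nor the ends of one arc, and interchanging them destroys a relation $\succ$.
\end{itemize}
We call the last kind \textit{complex}. For segments, the interchange turns nested arcs into crossing arcs, turns crossing arcs into disjoint arcs, or takes a point out of an arc. The descents form the $\tau$-invariant of $L(P)$.

\begin{itemize}
\item[(T1)] A translation that keeps the order of the letters takes $\Delta(P)$ and $L(P)$ to the modules of the displaced diagram. A translation that makes some letters equal takes $\Delta(P)$ to the module induced from the limiting data. It kills $L(P)$ if the letters of a descent become equal, and otherwise takes it to the Langlands quotient of the limit.
\item[(T2)] Let $P$ have a complex descent, and let $P'$ result from the interchange. There is an embedding $\Delta(P')\to\Delta(P)$ whose cokernel is killed by translation to the corresponding wall. The common translate, translated back off the wall, has a filtration with factors $\Delta(P)$ and $\Delta(P')$.
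\item[(T3)] Let the ends of an integral arc of $P$ be consecutive. Let $P^{+},P^{-}$ result from replacing the arc by two points of opposite signs, in the two possible ways. Then $\Delta(P)$ and $\Delta(P^+)\oplus\Delta(P^-)$ have the same translate to the wall. The translate of $\Delta(P^\pm)$ to the wall and back has a filtration whose factors are $\Delta(P^\pm)$, twice, and a quotient of $\Delta(P)$.
\item[(T4)] Let $t_1<t_2<t_3$ be consecutive letters. Suppose that $P$ has a complex descent at $(t_2,t_3)$ and no descent at $(t_1,t_2)$, and that the diagram $P'$ obtained by the interchange at $(t_2,t_3)$ has a descent at $(t_1,t_2)$. Translate $L(P)$ to the wall $t_1=t_2$ and back. Then $L(P')$ is the only constituent with no descent at $(t_2,t_3)$.
\end{itemize}
The last statement describes the operator $T_{\alpha\beta}$ of \cite{V2}.

\subsection{Reduction to regular diagrams}\label{ss:reg}
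Any pair of diagrams can be made regular by spreading out the letters and separating equal ones, without creating a relation $\succ$ between different arcs or points. At a repeated letter in $\frac12\BZ$, put first the right ends, then the points or the arcs of length zero, and then the left ends. Order ends of the same kind so that their arcs are not nested; this last rule also handles the other repeated letters. No descent is created among the separated letters. By (T1) and Corollary \ref{cor:fence}, the multiplicities of standard and irreducible modules do not change. Neither do the conditions of Section \ref{ss:law}.

Arcs whose ends are not in $\frac12\BZ$ have their ends in two different linkage classes. Adding a large integer to all letters of one of the two classes, we may assume that it contains only right ends. We make these reductions from now on. Only the relative order of linked letters matters, and we space the letters as is convenient.

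To \textit{stretch at} $[a,b]$ by $N$ is to add $N$ to all letters $\geqslant b$ linked to $b$, and to subtract $N$ from all letters $\leqslant a$ linked to $a$. To \textit{stretch around} $[a,b]$ is to do the same with strict inequalities. In both cases the arcs containing $[a,b]$ become longer by $2N$. In the first case so does $[a,b]$. All other arcs become longer by at most $N$.

\section{Orbit analysis}\label{s:orbit}

\subsection{Removing and adding arcs}
We use Schwartz induction and Borel's lemma as in \cite{CS}\cite{C1}. A functional on an induced representation that vanishes on the Schwartz sections over an open orbit factors through a finite jet along the closed complement. We also use the following vanishing result.

\begin{pro}\label{pro:exp}
Let $B$ be a quotient of $\Delta(Q)$, and let $C$ be a smooth Fr\'echet representation of moderate growth. Suppose that $\chi\rtimes C$ and $\bar B$ are representations of the same group and have a non-zero invariant pairing. Then both ends of $\chi$ are letters of $Q$. Moreover, if $\chi$ has positive length, then some arc of $Q$ is at least as long as $\chi$.
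\end{pro}

\begin{proof}
The first claim follows by comparing infinitesimal characters. The second is \cite[Theorem A.1.1]{C2}, applied to the constituents of $B$, whose leading Langlands exponents are at most that of $\Delta(Q)$.
\end{proof}

An arc $[-s,s]$ is \textit{free} if its ends are linked neither to each other nor to any other letter in use. Free arcs exist in every length.

\begin{lem}\label{lem:mackey}
Let $A_0$ and $B$ be Casselman-Wallach representations of the smaller and the larger group of a basic pair, with $B$ a quotient of $\Delta(Q)$.
\begin{enumerate}
\item If the arc $\chi$ is free, or at least as long as every arc of $Q$, then restriction to the open orbit gives an injection $M(\chi\rtimes A_0,B)\to M(A_0,B)$.
\item If $M(A_0,B)\neq0$, then for every $\chi$ there is a non-zero meromorphic family in $M(\chi|\cdot|^s\rtimes A_0,B)$. In particular $M(\chi\rtimes A_0,B)\ne0$.
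\end{enumerate}
\end{lem}

\begin{proof}
The group of $B$ has an open orbit on the isotropic lines, whose stabilizer is the group of $A_0$. The complement is empty or a closed orbit. The jets along the closed orbit have factors $\chi'\rtimes C$ with $\chi'=\chi\,(z\bar z)^{1/2}z^i\bar z^j$ and $i,j\geqslant0$. They contribute nothing by Proposition \ref{pro:exp}. This gives (1). Part (2) is the construction that proves \cite[Theorem 2(3)]{C2}, based on \cite{GSS}.
\end{proof}

Let $A$ and $B$ be quotients of $\Delta(P)$ and $\Delta(Q)$. Induce them with free arcs until the two spaces form a basic pair; either one may be the larger. We write $A\sim B$ if the resulting space $M$ is non-zero. By Lemma \ref{lem:mackey}, adding a free arc on the smaller side does not affect this property. Any two choices therefore give the same relation.

\begin{defin}
The ordered pair $(P,Q)$ is \emph{good} if $L(P)\sim\Delta(Q)$.
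\end{defin}

\begin{pro}\label{pro:sep}
We have $m(L(P),L(Q))=1$ if and only if both $(P,Q)$ and $(Q,P)$ are good.
\end{pro}

\begin{proof}
By the reduction to basic cases \cite[Theorem 2(1)]{C2}, the left side means $L(P)\sim L(Q)$. By Theorem \ref{thm:std}, the pair of standard modules has at most one invariant functional up to scalar. It descends to both Langlands quotients if and only if it descends to each of them separately.
\end{proof}

The roles of $V$ and $W$ are now symmetric. A good pair satisfies the root number condition, so we no longer mention the signs of $Q$. An arc is \textit{outer} if no arc of $P$ or $Q$ contains it.

\begin{lem}\label{lem:addrem}
A good pair $(P,Q)$ remains good after any of the following operations:
\begin{enumerate}
\item removing an outer arc from $P$ or from $Q$;
\item adding any arc to $Q$;
\item adding to $P$ a non-integral arc whose characters are comparable to none of $P$.
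\end{enumerate}
\end{lem}

\begin{proof}
(1) Stretch at the arc so that it becomes the longest. If it is $p\in P$, then $L(P)$ is a quotient of $p\rtimes L(P-p)$. If it is $q\in Q$, then $\Delta(Q)=q\rtimes\Delta(Q-q)$. Apply Lemma \ref{lem:mackey}(1).

(2) Lemma \ref{lem:mackey}(2) gives a meromorphic family of functionals for $q|\cdot|^s\rtimes\Delta(Q)$. Compose it with the intertwining operator that brings $q|\cdot|^s$ to the front from its place in $\Delta(Q+q)$. This operator is meromorphic and generically bijective. Take the leading Laurent coefficient at $s=0$.

(3) The rank one intertwining operators involving the new arc $p$ are bijective. Hence $L(P+p)=p\rtimes L(P)$, and Lemma \ref{lem:mackey}(2) applies.
\end{proof}

\subsection{Two constructions}

\begin{lem}\label{lem:twin}
Let $(P,Q)$ be good. Add an arc $p=[a,b]$ to $P$ and the arc $q=[a+\frac12,b-\frac12]$ to $Q$, and suppose that $p$ is outer. Then $(P+p,Q+q)$ is good.
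\end{lem}

\begin{proof}
We may assume that the pair is basic, with $P$ on the larger side. We have $L(P+p)\subset[b,a]\rtimes L(P)$ and $\Delta(Q+q)=q\rtimes\Delta(Q)$. Induce both from the stabilizers of one isotropic line in $W$, and let $R$ be its stabilizer in $\RU(W)$. For $0\neq\ell\in M(L(P),\Delta(Q))$, the function $h\mapsto\ell(f(h),f'(h))$ attached to two sections is a density on $R\backslash\RU(W)$. Its integral is an invariant functional. This functional is non-zero on $L(P+p)$, since evaluation at $1$ maps $L(P+p)$ onto $L(P)$ and $f'$ may be concentrated near $1$.
\end{proof}

The second construction multiplies a functional by a matrix coefficient of a finite-dimensional representation, as in the translation principle of \cite{Fr}.

\begin{lem}\label{lem:grow}
Let $(P,Q)$ be good, and let $u$ be an end of an arc $\gamma$ of either diagram. Suppose that the next letter $t$ beyond $u$, on the outside of $\gamma$, belongs to the other diagram and is not an end of an arc containing $\gamma$. Then the pair remains good when $u$ is moved outwards across $t$.
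\end{lem}

\begin{proof}
By symmetry let $u$ be a right end. Arrange that $t=u+\frac12$ and that all other letters are far apart. After stretching at $\gamma$, the longest arcs are $\gamma$ and the arcs containing it. Insert free arcs among them so that, listed by decreasing length as $\gamma_1,\dots,\gamma_r=\gamma$, they belong alternately to the two diagrams. Add free arcs of length zero to make the pair basic, with $\gamma_1$ on the larger space $V$. Let $i=\lceil r/2\rceil$ and $j=\lfloor r/2\rfloor$.

Let $\ell$ be the functional on the pair of standard modules. Regard these as spaces of sections over the manifolds of isotropic flags of dimensions $1,\dots,i$ in $V$ and $1,\dots,j$ in $W$. Applying Lemma \ref{lem:mackey}(1) $r$ times shows that $\ell$ is non-zero on the sections supported in an open $\RU(W)$-orbit $\Omega$ of the product.

Let $P',Q'$ be obtained by adding $1$ to the right ends of $\gamma_1,\dots,\gamma_r$. The only change of order is that $u$ passes $t$. The highest weight lines of $\bigwedge^iV$ and $\bigwedge^jW$ embed the new standard modules in the tensor products of the old ones with these representations. The images are the translation summands, so the embeddings are compatible with passing to Langlands quotients.

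Since $i-j\in\{0,1\}$, there is a non-zero $\RU(W)$-invariant functional $\kappa$ on $\bigwedge^iV\otimes\bigwedge^jW^*$. On the new standard modules, $\ell\otimes\kappa$ is $\ell$ composed with multiplication by the matrix coefficient $\varphi$ of $\kappa$ against the highest weight vector. This $\varphi$ is analytic, non-zero and $\RU(W)$-invariant, so it vanishes nowhere on $\Omega$. The new functional is therefore non-zero, and it factors through $L(P')$.
\end{proof}

\subsection{A vanishing lemma}
Let $R,R'$ be the two diagrams, in either order, and let $\chi_1\succ\chi_2$ be arcs of $R$. We also allow $\chi_2=[c,c]$ to stand for a double point, in which case $\Delta(R)$ means the sum of two standard modules as in (T3). Assume that no arc $\delta$ of $R$ or $R'$ satisfies $\chi_1\succ\delta\succ\chi_2$. Then
\[
\Delta(R)=\tau\times\chi_1\times\chi_2\rtimes A_0,
\]
where $\tau$ is the product of the other arcs of $R$ that contain $\chi_2$. Let $C=\tau\times F\rtimes A_0$ be the quotient given by \eqref{eq:gl2}.

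\begin{lem}\label{lem:van}
In this situation $C\not\sim\Delta(R')$. In particular $(R,R')$ is not good.
\end{lem}

\begin{proof}
Stretch around $\chi_2$ by $N$ and around $\chi_1$ by $N'$, where $N\gg N'\gg0$. The arcs containing $\chi_2$ become the longest, and $\chi_1$ is the shortest of them. Remove the others one at a time by Lemma \ref{lem:mackey}(1). We are left to show that $M(F\rtimes A_0,\Delta(R'))=0$, where $F\rtimes A_0$ lives on the larger space $V$ and no arc of $R'$ contains $\chi_2$.

There are at most two $\RU(W)$-orbits on the isotropic planes $X\subset V$. On the open orbit $X\cap W$ is a line, and the stabilizer acts on $X$ through the mirabolic subgroup. The restriction of $F$ to that subgroup is filtered by characters. Hence the Schwartz sections over this orbit have a finite filtration with factors $\chi'\rtimes C'$, where $\chi_1\succ\chi'\succ\chi_2$. If the ends of $\chi'$ are letters of $R'$, then $\chi'$ has length at least $2N$, which exceeds the length of every arc of $R'$. By Proposition \ref{pro:exp} this orbit contributes nothing.

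On the closed orbit $X\subset W$, and $\GL(X)$ acts on the graded jets through
\[
F\otimes|\det|_{\BC}^{1/2}\otimes\Sym^k(X\oplus\bar X).
\]
Each constituent is a quotient of some $\chi_1'\times\chi_2'$ with $\chi_1'$ longer than $\chi_1$. So this orbit contributes nothing either.

Finally, the long intertwining operator on $\Delta(R)$ factors through the interchange of $\chi_1$ and $\chi_2$. Thus every Langlands quotient of $\Delta(R)$ is a quotient of $C$.
\end{proof}

\begin{cor}\label{cor:exch}
Let $(P,Q)$ be good, and let $q\succ q'$ be arcs of $Q$ with no arc of $P$ or $Q$ between them. The pair remains good when the right ends of $q$ and $q'$ are exchanged.
\end{cor}

\begin{proof}
By \eqref{eq:gl2}, the new standard module is the kernel of $\Delta(Q)\to C$. By Lemma \ref{lem:van}, the functional does not vanish on this kernel.
\end{proof}

\section{The necessary conditions}\label{s:nec}

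\subsection{Proof of Theorem \ref{thm:main}(1)}
By (T1) and Corollary \ref{cor:fence}, we have the following fact.
\begin{equation}\label{eq:desc}
\text{If $(P,Q)$ is good, a letter of $Q$ lies within each descent of $P$.}
\end{equation}
Part (1) follows from Proposition \ref{pro:sep} and the next result.

\begin{pro}\label{pro:nec}
If $(P,Q)$ is good, then $Q$ fills $P$.
\end{pro}

\begin{proof}
\textit{Nested arcs.} To prove (N) for arcs $p\succ p'$, we may assume that no arc of $P$ lies between them. Then Lemma \ref{lem:van} gives an arc of $Q$ between them.

\textit{Gaps.} Let $g$ be a gap of $p$ that violates (G). By Lemma \ref{lem:addrem}(1), remove all arcs other than $p$ that are not inside $p$. No remaining arc of $P-p$ meets $g$, since such an arc lies in an arc of $Q$ inside $p$. Hence the two letters bounding $g\cap p$ are adjacent, with no letter of $Q$ between them. If one of them is an end of $p$, or if they are points with equal signs, they form a descent, contrary to \eqref{eq:desc}. Otherwise translate them to a double point $[c,c]$, and apply Lemma \ref{lem:van} to $p\succ[c,c]$.

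\textit{Crossing arcs.} Let $p_i=[a_i,b_i]$ with $a_1<a_2<b_1<b_2$. Remove all other arcs that are inside neither of them. By \eqref{eq:desc}, some letter lies between $a_2$ and $b_1$. If it belongs to $Q$, then (N) holds. If it is a point of $P$, apply (G) to the gap of $p_1$ on its right. If it is an end of an arc $p'$ of $P$, use the arc of $Q$ nested between $p'$ and $p_1$ or $p_2$.
\end{proof}

\section{Non-crossing diagrams}\label{s:nc}

\subsection{Moves on the standard module}
Fix $P$. Its points and the ends of its integral arcs cut $\BR$ into open intervals, which we call \textit{blocks}. All letters in this subsection belong to segments. Every statement has a mirror image, which we use freely.

\begin{lem}\label{lem:block}
The goodness of $(P,Q)$ is unaffected by moving letters of $Q$ within their blocks, each left end remaining before its right end. An arc of $Q$ lying in one block may be replaced by two points in that block, and conversely.
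\end{lem}

\begin{proof}
Translate to the wall between two adjacent letters, and use Corollary \ref{cor:fence} with (T2) or (T3).
\end{proof}

Let $t$ be a letter of $P$. Let $u,u'$ be the next two letters on one side of $t$, and suppose that they belong to different segments of $Q$. If they are not both points, let $Q_1$, $Q_2$ and $Q_{12}$ be obtained by carrying $u$, $u'$ and both of them across $t$. If they are both points, let $Q_1$ be obtained by carrying $u$ across $t$, and $Q_2$ by replacing the two points with an arc whose ends are adjacent to $t$ on either side.

\begin{lem}\label{lem:spread}
Suppose that $(P,Q)$ is good.
\begin{enumerate}
\item At least one of $(P,Q_1)$ and $(P,Q_2)$ is good.
\item If $u,u'$ are not both points and $(P,Q_{12})$ is also good, then both are good.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $u,u'>t$. Put $A=L(P)$, and let $B$ be the translate of $\Delta(Q)$ with $u=u'=t+\frac12$. Proposition \ref{pro:dim} with $(k,l)=(1,2)$ gives
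\[
\dim M(A,B^{t+\frac12,-})=\dim M(A,B)+\dim M(A^{t,+},B).
\]
The last term corresponds to $Q_{12}$. The module $B^{t+\frac12,-}$ is filtered as in (T2) or (T3), which gives (1). In (2) the right side equals $2$. Each of the two factors contributes at most $1$ by Theorem \ref{thm:std}, so both contribute.
\end{proof}

\begin{lem}\label{lem:retreat}
Let $(P,Q)$ be good. Let $t$ be a letter of $P$ lying in an arc $\gamma$ of $Q$, and suppose that $\gamma$ ends in the block $\beta$ immediately to the right of $t$. The pair remains good when the right end of $\gamma$ is drawn back across $t$, in each of the following cases.
\begin{enumerate}
\item $t$ is a point, and $\beta$ contains a point of $Q$.
\item $t$ is the left end of an outer arc $p$, and $\beta$ contains a point of $Q$ or the left end of an arc of $Q$ inside $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:spread}(1), with $u$ the right end of $\gamma$ and $u'$ the other letter. We want $(P,Q_1)$ to be good. In case (1), $(P,Q_2)$ is not good by (S2).

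In case (2), suppose that $(P,Q_2)$ is good. The two letters form a complex descent of $Q_2$. Let $C$ be the cokernel of $\Delta(Q_1)\to\Delta(Q_2)$ in (T2). If $L(P)\sim C$, then stretching at $p$ and using Lemma \ref{lem:mackey}(1) gives $L(P-p)\sim C$. Now no letter separates $u$ from $u'$, and translation to their wall kills $C$. This contradicts Corollary \ref{cor:fence}. Hence the functional is non-zero on $\Delta(Q_1)$.
\end{proof}

\begin{lem}\label{lem:short}
Let $a$ be the left end of an integral arc $p$ of $P$, lying in the interior of no integral arc. Suppose that the block to the right of $a$ contains a point $f$ of $Q$, and let $\delta$ be an additional arc lying in that block. If $(P,Q+\delta)$ is good, so is $(P,Q)$.
\end{lem}

\begin{proof}
Replace $\delta$ by two points, so that $a<f_1<f_2<f$ are adjacent. Apply Lemma \ref{lem:spread}(1) to $f_1,f_2$. If it produces an arc around $a$, that arc is outer, and removing it leaves $Q$.

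Otherwise $f_1$ crosses $a$, and we apply the lemma to $f_2,f$. If $f_2$ crosses $a$, turn $f_1,f_2$ into an outer arc and remove it. If an arc around $a$ is produced, remove it, and let $p$ grow across $f_1$ by Lemma \ref{lem:grow}. In both cases we arrive at $Q$.
\end{proof}

\subsection{Adding an arc to the irreducible representation}

\begin{pro}\label{pro:step}
Let $p$ be an outer integral arc of $P$, and let $T$ be a non-empty set of pairwise disjoint arcs of $Q$ inside $p$. Assume the following.
\begin{enumerate}
\item $(P-p,Q-T)$ is good.
\item Each arc of $P$ or of $Q-T$ that is inside $p$ is inside a member of $T$.
\item Each letter of $P$ in the interior of $p$ that lies in no member of $T$ is a point.
\item Each gap of $p$ meets a member of $T$ or contains a point of $Q$ inside $p$.
\end{enumerate}
Then $(P,Q)$ is good.
\end{pro}

\begin{proof}
Call the letters in (3) \textit{uncovered}. We use induction on their number.

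Suppose that there are none. Then $T$ begins in the first block of $p$ and ends in the last, and each member ends in the block where the next begins. Starting from (1), add to $Q-T$ a short arc at each of these junctions, by Lemma \ref{lem:addrem}(2). Then add $p$ and an arc $q$ just inside it, by Lemma \ref{lem:twin}. By (2), no arc lies between $q$ and the first short arc. Corollary \ref{cor:exch} and Lemma \ref{lem:block} therefore cut $q$ in two at the first junction. Repeating this at the other junctions gives $Q$.

Now suppose that there are uncovered points. Up to reflection, some $\gamma\in T$ ends in the block to the left of an uncovered point $c$; take the last such $\gamma$. Let $\beta$ be the block to the right of $c$. Extending $\gamma$ across $c$ preserves the hypotheses, so it gives a good pair by induction.

If a member $\gamma'$ of $T$ begins in $\beta$, take the first one. Extending $\gamma'$ across $c$, instead of $\gamma$, also gives a good pair by induction. Lemma \ref{lem:spread}(2) then shows that $(P,Q)$ is good. If no member of $T$ begins in $\beta$, then by (3) the block $\beta$ is the whole of a gap within $p$. By (4) it contains a point of $Q$, and Lemma \ref{lem:retreat}(1) applies.
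\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
By Proposition \ref{pro:sep}, it is enough to prove the following statement, in which $Q$ is arbitrary.

\begin{thm}\label{thm:nc}
If $P$ is non-crossing, the root number condition holds, and $Q$ fills $P$, then $(P,Q)$ is good.
\end{thm}

\begin{proof}
By Lemma \ref{lem:addrem}(2),(3), we may assume that all arcs are integral and that every arc of $Q$ is inside an arc of $P$. We use induction on the number of arcs of $P$. If there are none, Theorem \ref{thm:std} applies.

Let $p$ be an outer arc of $P$, and call the maximal arcs of $P$ inside $p$ its \textit{children}. They are pairwise disjoint. Let $T$ be the set of arcs of $Q$ that are inside $p$ but inside no child. Then $Q-T$ fills $P-p$, so $(P-p,Q-T)$ is good. By (N), each child is inside a member of $T$.

If $T$ is empty, then $p$ has no children and each gap of $p$ contains a point of $Q$ inside $p$. Add a short arc in the first block of $p$, apply Proposition \ref{pro:step}, and remove the short arc by Lemma \ref{lem:short}.

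If $T$ is not empty, we shrink it in three steps. First, move each end of a member of $T$ that lies in a child inwards until it leaves that child. Next, delete the members of $T$ that are inside others. Finally, working from left to right, move each left end that lies in the preceding member to just beyond that member. By Lemmas \ref{lem:addrem}(2), \ref{lem:grow} and \ref{lem:block}, it suffices to show that the new pair is good.

The members of $T$ are now disjoint, and each child is still inside one of them. Every piece removed in the first step, and every arc of $Q-T$ inside $p$, lies in a child. So (G) gives hypothesis (4) of Proposition \ref{pro:step}. The other hypotheses are clear, and the proposition completes the proof.
\end{proof}

\section{Real rank two}\label{s:two}

Each arc uses a hyperbolic plane. In real rank at most two, a diagram that fails to be non-crossing therefore has exactly two arcs, and its points all have the same sign. Either the two arcs are non-integral and have comparable characters, or they are integral and cross. Both $\RU(V)$ and $\RU(W)$ have real rank at most two in Theorem \ref{thm:main}(3). By Propositions \ref{pro:sep} and \ref{pro:nec} and Theorem \ref{thm:nc}, it remains to prove the three propositions of this section, in which $P$ is such a diagram and $Q$ is arbitrary.

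\subsection{Non-integral arcs}

\begin{pro}
Let the two arcs of $P$ be non-integral. If the root number condition holds and $Q$ fills $P$, then $(P,Q)$ is good.
\end{pro}

\begin{proof}
After the reductions of Section \ref{ss:reg}, the two arcs are nested, or they have ends in $\frac12\BZ$ and cross. By (N) we may name them $p,p'$ and choose an arc $q$ of $Q$ inside $p$ that contains $p'$ in the first case and meets $p'$ in the second. By Lemma \ref{lem:addrem}(2), we may assume that $q$ is the only arc of $Q$.

The pair $(P-p,Q-q)$ is good by Theorem \ref{thm:nc}. Lemma \ref{lem:twin} adds $p$ and an arc just inside it. This has the same order of letters as $(P,Q)$, unless $p,p'$ cross and $q$ is inside both. In that case, let $p'$ grow across one end of the new arc by Lemma \ref{lem:grow}.
\end{proof}

\subsection{Exceptional pairs}
From now on the arcs $p_i=[a_i,b_i]$ of $P$ are integral, with $a_1<a_2<b_1<b_2$. By Lemma \ref{lem:addrem}, we may discard all arcs of $Q$ that are inside neither of them. Let $c_1<\dots<c_m$ be the points of $P$ in the overlap $O=(a_2,b_1)$. They cut $O$ into blocks $\beta_0,\dots,\beta_m$. Let $\beta_{-1}$ and $\beta_{m+1}$ be the blocks adjoining $O$ on the left and on the right. By (S1), under the root number condition each $\beta_i$ with $0<i<m$ contains an odd number of points of $Q$.

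\begin{pro}
An exceptional pair $(P,Q)$ is not good.
\end{pro}

\begin{proof}
Suppose that it is good, so that $Q$ fills $P$. The only member of $\mathcal S$ meeting $g_0$ begins in $\beta_0$, by (G) for $p_2$ if $m\geqslant1$ and by (N) if $m=0$. In case (E2) it also reaches $g_m$, by (G). Hence $\beta_{-1}$ contains no letter of $Q$, and $\beta_0$ contains exactly one.

Let $x$ and $y$ be the letters of $P$ just before and just after $a_2$. Thus $x$ is $a_1$ or a point, and $y$ is $c_1$ or $b_1$. The diagram $P$ has no descent at $(x,a_2)$ and has a complex descent at $(a_2,y)$. Let $P'$ result from interchanging $a_2$ and $y$. In $P'$ the letters $x,y$ are consecutive, and they form a descent because all points have the same sign.

Translate $L(P)$ to the wall $x=a_2$, next to the letter of $Q$ in $\beta_0$. Apply Proposition \ref{pro:dim} with $(k,l)=(2,1)$. It shows that the translate back off the wall, with its second letter now beyond that letter of $Q$, pairs non-trivially with $\Delta(Q)$. So does one of its irreducible constituents. By \eqref{eq:desc} and (T4), this constituent is $L(P')$. Therefore the pair remains good when the left end of $p_2$ is moved to just beyond $y$.

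In case (E2), the arc of $Q$ is no longer inside $p_2$, so (G) fails for the gap $g_m$ of $p_2$. In case (E1) with $m=0$, (G) fails in the same way for $g_0$. In case (E1) with $m\geqslant1$, the new pair satisfies (E1) with $m-1$ in place of $m$, and we conclude by induction.
\end{proof}

\subsection{The remaining pairs}

\begin{pro}
If the root number condition holds, $Q$ fills $P$, and $(P,Q)$ is not exceptional, then $(P,Q)$ is good.
\end{pro}

\begin{proof}
Say that an arc of $Q$ has \textit{type $i$} if it is inside $p_i$ only. As before, we may delete arcs of $Q$ and undo the moves of Lemma \ref{lem:grow}: if the resulting pair is good, so is the original one.

\textit{Step 1: an arc of type $2$ begins in $\beta_0$, or an arc of type $1$ ends in $\beta_m$.} By symmetry consider the first case. Call the arc $s$, and put its left end first in $\beta_0$. Let $T$ be the set of arcs of type $2$. Then $(P-p_2,Q-T)$ is good by Theorem \ref{thm:nc}. Keeping $s$, make the members of $T$ disjoint as in the proof of that theorem. Proposition \ref{pro:step} applies to $p_2$. This step uses only (G) and the root number condition.

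\textit{Step 2: a normal form.} Assume that Step 1 does not apply. By (G) if $m\geqslant1$, and by (N) if $m=0$, each of $\beta_0$ and $\beta_m$ meets a segment of $Q$ contained in $O$. Draw the arcs of types $1$ and $2$ that enter $O$ back to $\beta_{-1}$ and $\beta_{m+1}$ respectively. This preserves (G). There are now two cases.
\begin{enumerate}
\item[(a)] $m\geqslant1$, and a single arc $q$ is the only segment in $O$ that meets $\beta_0\cup\beta_m$. Then delete the other arcs in $O$.
\item[(b)] Otherwise, shrink each arc in $O$ into one block and replace it by two points. This can be done so that each of $\beta_0,\dots,\beta_m$ contains a point of $Q$.
\end{enumerate}

\textit{Step 3: $\beta_{-1}$ or $\beta_{m+1}$ contains a letter of $Q$.} By symmetry let it be $\beta_{-1}$.

We first reduce to the case in which an arc $\gamma$ ends in $\beta_{-1}$. Suppose that none does, so that $\beta_{-1}$ contains a point of $Q$. By (G) and Lemma \ref{lem:short}, we may assume that there is an arc of type $1$. Let $\gamma$ be the one that ends furthest to the right. By (G), every later block up to $\beta_{-1}$ contains a point of $Q$. By Lemma \ref{lem:retreat}(1), it suffices to treat the pair in which $\gamma$ is extended to $\beta_{-1}$.

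Now extend $\gamma$ further to $\beta_m$. This pair is good by Step 1, and we draw $\gamma$ back. In case (b), Lemma \ref{lem:retreat}(1) carries its right end across $c_m,\dots,c_1$.

In case (a), apply Lemma \ref{lem:spread}(1) at $c_m$ to the right ends of $\gamma$ and $q$. If it is the end of $q$ that crosses, exchange the two right ends by Corollary \ref{cor:exch}. Either way we obtain a good pair in which $\gamma$ ends in $\beta_{m-1}$ and $q$ ends in $\beta_m$. Lemma \ref{lem:retreat}(1) then carries the end of $\gamma$ across $c_{m-1},\dots,c_1$.

In both cases $\gamma$ now ends in $\beta_0$, and Lemma \ref{lem:retreat}(2) carries its end across $a_2$.

\textit{Step 4: $\beta_{-1}$ and $\beta_{m+1}$ contain no letter of $Q$.} Since the original pair is not exceptional, we are in case (b), and some $\beta_i$ contains at least two points of $Q$. If $i=0$ or $i=m$, move one of them out of $O$. This undoes a move of Lemma \ref{lem:grow} and leads to Step 3.

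Otherwise $\beta_i$ contains at least three points. Replace two of them by an arc $\gamma$. The pair in which $\gamma$ runs from $\beta_0$ to $\beta_{m+1}$ is good by Step 1. Let $p_1$ grow across the right end of $\gamma$, by Lemma \ref{lem:grow}. Then draw both ends of $\gamma$ back to $\beta_i$, by Lemma \ref{lem:retreat}(1) and its mirror image.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
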